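\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\g{\mathfrak g}
\def\n{\mathfrak n}

\begin{document}
\title{Linearizable Lattice Schemes on Any Number of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a lattice scheme, with any stencil and any number of components, to be locally linearizable by a point transformation. For a relation among $p$ lattice points they reduce to a linear algebraic system built from derivatives of order at most $p$, and this order cannot be lowered. As an application we prove that no consistent scheme preserving the six dimensional symmetry algebra of the potential Burgers equation, or of the heat equation, is linearizable. On two time levels Galilei invariance is already an obstruction.
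\end{abstract}

\medskip
\noindent Mathematics Subject Classification: 39A14, 53A60, 65M06

\section{Introduction}

In \cite{ls4} Levi and Scimiterna adapted the symmetry approach of Kumei and Bluman \cite{kb} to lattice schemes, where the lattice is one of the unknowns. They characterized the linear schemes on four points by their superposition symmetries and stated a sufficient condition for linearizability. They then found, by computer algebra, that the symmetry preserving scheme of \cite{bdk} for the potential Burgers equation does not have the required symmetries. For a fixed lattice, symmetry criteria can be found in \cite{bsq,ls}, and explicit tests for scalar equations on three or four points in \cite{ls11,sl,lr}. Geometrically one is asking whether a web is parallelizable. The classical criteria \cite{gol} concern foliations in general position, a hypothesis which a lattice equation such as $t_{m+1,n}=t_{m,n}$ violates. The theory of $G$-structures \cite{gui} does apply, but leaves the order of the last obstruction to be determined.

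Here we obtain conditions which are both necessary and sufficient, for all stencils and without general position, and we find the sharp bound on their order. We also extend the negative result of \cite{ls4} from one scheme to all the consistent symmetry preserving schemes of the same equation.

In Section 2 we show that linearizability is equivalent to the existence of a single symmetry, and we prove a structure theorem for the symmetries of linear schemes. In Section 3 we derive the test of order $p$ (Theorem \ref{test}), pass from finite to infinite lattices (Theorem \ref{patch}), and treat the potential Burgers equation (Theorem \ref{burg} and Corollary \ref{nogo}).

\section{Symmetries of linear and linearizable schemes}

This Section fixes the class of schemes and of transformations and collects what we need about their symmetries. All functions are real and $C^\infty$, and all statements are local.

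\subsection{The difference scheme}

To each site $k$ of a countable set we attach a variable $z_k\in W_k=\R^N$. For a scalar equation in the plane, $k=(m,n)$ and $z_k=(x_{m,n},t_{m,n},w_{m,n})$. A \emph{relation} on a finite set $S$ of sites is a submanifold
\begin{equation}\label{rel}
\M=\{z\in W:\ E(z)=0\},\qquad W=\bigoplus_{k\in S}W_k ,
\end{equation}
where the components of $E$ have independent differentials. It may consist of all the equations written on one stencil, the lattice equations included, or of all those written on a larger patch. A \emph{scheme} is a family of relations. Nothing is assumed on the ranks of the blocks $\pa E/\pa z_k$.

A map is \emph{pointwise} if its $k$-th component depends on the $k$-th variable only. A scheme is \emph{linearizable at a solution} $z^0$ if there are diffeomorphisms
\begin{equation}\label{pt}
y_k=\Phi_k(z_k),
\end{equation}
defined near the points $z_k^0$, which turn each relation, near $z^0$, into an affine subspace. We always normalize them by $\Phi_k(z_k^0)=0$ and $\Phi_k'(z^0_k)=1$, so that $\M$ becomes its own tangent space $V=T_{z^0}\M$. The transformations of \cite{ls4}, which do not depend on $k$, are included up to this normalization. Conversely, if the $z_k^0$ are distinct and form a discrete set, the $\Phi_k$ can be regarded as restrictions of one local diffeomorphism.

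\subsection{Point symmetries and linearizability}

A \emph{symmetry} is a pointwise vector field $\hat X=\sum_kX_k(z_k)\cdot\pa_{z_k}$ tangent to all relations near $z^0$. We call $\hat D$ an \emph{Euler symmetry} at $z^0$ if it is a symmetry and
\begin{equation}\label{euler}
D_k(z_k)=z_k-z_k^0+O(|z_k-z^0_k|^2)\qquad\text{for all }k .
\end{equation}
Fields of this type have been used to linearize dynamical systems \cite{bcgm} and geometric structures \cite{blm,mei}. For schemes, one of them replaces the whole family of symmetries required in \cite{ls4}.

\begin{theorem}\label{one}
A scheme is linearizable at $z^0$ if and only if it has an Euler symmetry at $z^0$. A linearizing transformation is then
\begin{equation}\label{limit}
\Phi_k(z_k)=\lim_{s\to+\infty}e^{s}\big(\exp(-sD_k)z_k-z_k^0\big).
\end{equation}
\end{theorem}

\begin{proof}
Every linear subspace is invariant under $\sum_ky_k\cdot\pa_{y_k}$, and the pull back of this field by \eqref{pt} satisfies \eqref{euler}.

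Conversely, by Sternberg's theorem (see \cite[Lemma 2.1]{mei}) a field \eqref{euler} is carried into $y_k\cdot\pa_{y_k}$ by a unique normalized local diffeomorphism $\Phi_k$. Then $\exp(-sD_k)z_k=\Phi_k^{-1}(e^{-s}\Phi_k(z_k))$, which gives \eqref{limit}. In the variables $y$, a relation is the graph over its tangent space of a function $g(v)=O(|v|^2)$. Its invariance means that $g(sv)=sg(v)$ for $0<s\le1$. Dividing by $s$ and letting $s\to0$ we get $g=0$.
\end{proof}

\subsection{Symmetries of a linear relation}

Let $V\subset W$ be a linear subspace and put
\[
K_k=\{v\in V:\ v_k=0\},\qquad
\A=\Big\{A\in\bigoplus_{k\in S}\mathrm{End}\,W_k:\ AV\subset V\Big\}.
\]
Then $\A$ is an associative algebra with unit, and $V$, $W_k$, $K_k$ are $\A$-modules.

For $T\subset S$ let $v_T$ be the projection of $v$ on $W_T=\bigoplus_{k\in T}W_k$, and let $V_T=\{v_T:v\in V\}$. The coupling between $T$ and the remaining sites is described by the module
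\begin{equation}\label{Q}
Q_T=V/\{v\in V:\ v_T\in V\}\ \cong\ V_T/(V\cap W_T).
\end{equation}

For a symmetry $X$ of $V$ we write $X'$ for its Jacobian matrix at the origin. We have $X(y)\in V$ for $y\in V$ near $0$. Differentiating along $V$ we find
\begin{equation}\label{inA}
X(0)\in V,\qquad X'\in\A,\qquad (\pa_vX)'\in\A\quad(v\in V).
\end{equation}
The commutator of two symmetries satisfies
\begin{align}
[X,Y](0)&=Y'X(0)-X'Y(0),\label{br0}\\
[X,Y]'&=Y'X'-X'Y'+(\pa_{X(0)}Y)'-(\pa_{Y(0)}X)'.\label{br1}
\end{align}

\begin{theorem}\label{struct}
Let $\g$ be a Lie algebra of symmetries of $V$, let $\g_k=\{X\in\g: X_k(0)=0\}$, and let $T\subset S$. Suppose that $\g_j$ and $\g_k$ together generate $\g$ whenever $k\in T$ and $j\in S\setminus T$. Let $\sigma$ be a composition factor of the $\A$-module $Q_T$. Then $\sigma$ is also a composition factor of some $W_k$ with $k\in T$ and of some $W_j$ with $j\in S\setminus T$, and
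\[
\rho(X)=-\sigma(X')
\]
is a representation of $\g$.
\end{theorem}

\begin{proof}
By \eqref{Q}, $Q_T=Q_{S\setminus T}$ is a subquotient both of $W_T$ and of $W_{S\setminus T}$. The Jordan--H\"older theorem provides $k$ and $j$.

Let $Y\in\g$. If $v\in K_k$, the $k$-th block of $(\pa_vY)'$ vanishes, since $Y_k$ depends on $y_k$ only. So this element of $\A$ acts as zero on $W_k$, and hence on $\sigma$. The same is true for $j$. Therefore
\[
\sigma\big((\pa_vY)'\big)=0\qquad\text{for }v\in K_j+K_k .
\]
As $K_j+K_k$ is an $\A$-module, \eqref{br0} shows that the $X\in\g$ with $X(0)\in K_j+K_k$ form a subalgebra. It contains $\g_j$ and $\g_k$, so it is $\g$. Thus $\sigma$ annihilates the last two terms of \eqref{br1}, and $\rho([X,Y])=[\rho(X),\rho(Y)]$.
\end{proof}

\begin{rem}\label{intr}
The Jacobian of a vector field at one of its zeros is unchanged by a normalized transformation. So, if $V$ comes from a nonlinear relation through \eqref{pt} and $X\in\g_k$, the $k$-th block of $X'$ can be computed in the original variables. This is what allows us to use Theorem \ref{struct} without knowing $\Phi$.
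\end{rem}

\section{Linearizability conditions for nonlinear schemes}

The determining equation of an Euler symmetry is a functional equation. We now reduce it to finitely many algebraic ones. Given a relation \eqref{rel}, a point $z\in\M$ and an integer $r$, consider polynomials
\[
D_k(z;\zeta)=\zeta+\sum_{2\le|\alpha|\le r}c_{k,\alpha}(z)\,\zeta^\alpha,\qquad \zeta,\ c_{k,\alpha}(z)\in\R^N,
\]
and require that
\begin{equation}\label{Tr}
\sum_{k\in S}\frac{\pa E}{\pa z_k}(\tilde z)\,D_k(z;\tilde z_k-z_k)=O(|\tilde z-z|^{r+1})\qquad\text{for }\tilde z\in\M .
\end{equation}
This is a finite inhomogeneous linear system for the $c_{k,\alpha}(z)$, whose coefficients are computed from the derivatives of $E$ at $z$ of order at most $r$. We say that $\M$ \emph{passes the test of order $r$} at $z^0$ if the system has a solution depending smoothly on $z\in\M$ near $z^0$.

The matrix of the system has locally constant rank on an open dense subset of $\M$. For $z^0$ in this subset, the test only asks that the matrix and the augmented matrix have the same rank near $z^0$.

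\begin{theorem}\label{test}
A relation on $p\ge2$ sites is linearizable at $z^0$ if and only if it passes the test of order $p$ at $z^0$. For every $p\ge 2$ there is a relation on $p$ sites, with $N=2$, which passes the test of order $p-1$ everywhere and is not linearizable at the origin.
\end{theorem}

The bound on the order comes from the following lemma. Its proof adapts to our situation, in dual form, the induction by which Derksen and Sidman bound the regularity of subspace arrangements \cite{ds1,ds2}.

\begin{lemma}\label{ridge}
Let $V$ and $U$ be finite dimensional vector spaces, with subspaces $K_k\subset V$ and $U_k\subset U$, $1\le k\le p$. Let $\Sigma_k$ be the space of polynomial maps $V\to U_k$ which are constant along $K_k$, and let $\Sigma=\Sigma_1+\dots+\Sigma_p$. If $f:V\to U$ is a homogeneous polynomial of degree $d>p$ and $\pa_\eta f\in\Sigma$ for all $\eta\in V$, then $f\in\Sigma$.
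\end{lemma}

\begin{proof}
Call a nonzero $a\in V$ generic if it lies in no proper subspace of $V$ which is a sum of some of the $K_k$. Let $\Sigma^a\subset\Sigma$ be defined as $\Sigma$, with $K_k+\R a$ in place of $K_k$. By induction on $p+\dim V$ we prove the lemma together with the following supplement:
\begin{quote}
$(*)$ if moreover $\pa_af=0$ for a generic $a$, then $f\in\Sigma^a$.
\end{quote}
If $p=0$ or $V=0$, then $f=0$. Otherwise $d\ge2$ and generic vectors exist.

We first show that $(*)$ implies the lemma. Take a generic $a$ and write $\pa_af=\sum g_k$, with $g_k\in\Sigma_k$ homogeneous of degree $d-1$. If $K_k=V$ then $g_k=0$, and otherwise $a\notin K_k$. In both cases $g_k=\pa_ah_k$ with $h_k\in\Sigma_k$ homogeneous of degree $d$. We can now apply $(*)$ to $f-\sum h_k$.

To prove $(*)$ it suffices to show that $\pa_\eta f\in\Sigma^a$ for all $\eta$, since the lemma on $V/\R a$ then gives $f\in\Sigma^a$. There are two cases.

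If $\sum K_k\neq V$, let $P$ be the projection along $a$ onto a hyperplane which contains all the $K_k$ but not $a$. Composition with $P$ maps $\Sigma$ into $\Sigma^a$ and leaves $\pa_\eta f$ unchanged, so $\pa_\eta f\in\Sigma^a$.

If $\sum K_k=V$, we may assume that $\eta\in K_k$ for some $k$. The polynomial $g=\pa_\eta f$ has degree $d-1>p-1$ and $\pa_ag=0$. Since $\pa_\eta$ annihilates $\Sigma_k$, every derivative $\pa_{\eta'}g=\pa_\eta(\pa_{\eta'}f)$ lies in $\sum_{j\ne k}\Sigma_j$. By $(*)$ for the remaining $p-1$ indices, $g\in\Sigma^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
If $\Phi$ linearizes $\M$, the Taylor polynomials at $\tilde z_k=z_k$ of the fields $\Phi_k'(\tilde z_k)^{-1}(\Phi_k(\tilde z_k)-\Phi_k(z_k))$ solve \eqref{Tr}, and they are smooth in $z$. The converse takes Steps 1--4, and Step 5 gives the example. Put $V=T_{z^0}\M$.

\smallskip
\emph{Step 1: linearization to order $p$.} We look for polynomials $\Psi^z_k(y)=z_k+y+\cdots$ of degree at most $p$ such that
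\[
(\Psi^z_k)'(y)\,y=D_k\big(z;\Psi_k^z(y)-z_k\big)+O(|y|^{p+1}).
\]
In degree $d\ge 2$ this equation expresses $d-1$ times the term of degree $d$ of $\Psi^z_k$ through the lower terms and the $c_{k,\alpha}(z)$. So $\Psi^z$ exists and is smooth in $z$. In the variables $y$ the relation is the graph over $T_z\M$ of a function $g(v)=O(|v|^2)$, and \eqref{Tr} reads $g(v)-g'(v)v=O(|v|^{p+1})$. Hence $g(v)=O(|v|^{p+1})$, that is
\begin{equation}\label{s1}
E(\Psi^z(v))=O(|v|^{p+1})\qquad\text{for } v\in T_z\M .
\end{equation}

\smallskip
\emph{Step 2: the linear model does not depend on $z$.} Let $\Gamma_z=(\Psi^z)''(0)$. The quadratic terms of \eqref{s1} give
\begin{equation}\label{s2}
E''(z)(\eta,v)+E'(z)\Gamma_z(\eta,v)=0\qquad\text{for }\eta,v\in T_z\M .
\end{equation}
Along the rays $z(s)$ from $z^0$ in a chart of $\M$ we solve $\dot A=\Gamma_{z}(\dot z,\cdot)A$ with $A(0)=1$. This defines invertible block diagonal matrices $A(z)$, smooth in $z$. By \eqref{s2}, the linear map $E''(z)(\dot z,\cdot)+E'(z)\Gamma_z(\dot z,\cdot)$ vanishes on $\ker E'(z)$, so it has the form $H(s)E'(z)$. Therefore $\frac{d}{ds}(E'A)=H\,E'A$, and $A(z)V=T_z\M$.

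Replacing $\Psi^z$ by $\Psi^z\circ A(z)$, we have proved the following statement for $r=p$, with $z$ in a neighbourhood of $z^0$ in $\M$ which from now on is fixed:
\begin{quote}
$(H_r)$ there are pointwise polynomial maps $\Psi^z$, smooth in $z$ and locally invertible at $0$, such that $\Psi^z(0)=z$ and $E(\Psi^z(v))=O(|v|^{r+1})$ for $v\in V$.
\end{quote}

\smallskip
\emph{Step 3: $(H_r)$ implies $(H_{r+1})$ when $r\ge p$.} Fix a decomposition $W=V\oplus U$ and denote the two components by superscripts. We use Lemma \ref{ridge} with $K_k=\{v\in V:v_k=0\}$ and with $U_k$ the projection of $W_k$ on $U$. Then $\Sigma$ consists of the maps $h^U|_V$, where $h:W\to W$ is a pointwise polynomial.

Fix $z$ and take $\Psi^z$ as a chart. In it $\M$ has the equation $y^U=g(y^V)$, where $g=f+O(|v|^{r+2})$ and $f$ is homogeneous of degree $r+1$. Given $\eta\in V$, choose a curve $z(s)$ in $\M$ which leaves $z$ with velocity $\eta$ in this chart. Then
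\[
(\Psi^z)^{-1}\circ\Psi^{z(s)}(y)=y+sY(y)+O(s^2),
\]
where $Y$ is pointwise and $Y(0)=\eta$. Substitute this map, restricted to $V$, into $y^U-g(y^V)$. By $(H_r)$ at $z(s)$, the Taylor polynomial of degree $r$ of the result vanishes for every $s$. Differentiating at $s=0$ we get
\[
Y^U(v)-g'(v)Y^V(v)=O(|v|^{r+1})\qquad\text{for }v\in V .
\]
Since $g'(v)Y^V(v)=\pa_\eta f(v)+O(|v|^{r+1})$, the term of degree $r$ of $Y^U|_V$ is $\pa_\eta f$. Thus $\pa_\eta f\in\Sigma$ for every $\eta$.

As $r+1>p$, Lemma \ref{ridge} gives $f=h^U|_V$, with $h$ pointwise and homogeneous of degree $r+1$. The polynomial $f$ is smooth in $z$ and $\Sigma$ does not depend on $z$. Choosing $h$ by a fixed linear right inverse of $h\mapsto h^U|_V$, we make it smooth in $z$ too. The maps $\Psi^z\circ(\mathrm{id}+h)$ satisfy $(H_{r+1})$.

\smallskip
\emph{Step 4: from formal to smooth transformations.} We use the integrability theorem for flat structures \cite{bm,pol,gs}, reviewed in \cite{gsurv}: \emph{for a Lie group $G\subset GL(V)$, a smooth $G$-structure which is equivalent to the standard flat one on $V$ at every point and to every finite order is locally equivalent to it.}

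Let $G$ be the group of linear automorphisms of $V$ preserving each $K_k$, and let $\pi_k:\M\to W_k$ be the projections. The frames $V\to T_z\M$ which carry each $K_k$ onto $\ker d\pi_k$ form a $G$-structure, with smooth section $A(z)|_V$. In particular each $\pi_k$ has constant rank.

Take $\Psi^z$ as in $(H_r)$, and compose $\Psi^z|_V$ with a smooth local retraction onto $\M$. We obtain a local diffeomorphism $\psi:V\to\M$ with $\pi_k\psi(v)=\Psi_k^z(v_k)+O(|v|^{r+1})$. So $d\psi$ carries each $K_k$ onto $\ker d\pi_k$ up to terms $O(|v|^{r})$. Since $z$ and $r$ are arbitrary, the integrability theorem applies. It gives a local diffeomorphism $\varphi:\M\to V$ near $z^0$ which carries the fibres of each $\pi_k$ to the translates of $K_k$.

By the constant rank theorem, $\varphi$ induces a local diffeomorphism from the submanifold $\pi_k(\M)$ to the subspace $\{v_k:v\in V\}$. Extend it to a local diffeomorphism $\Phi_k$ of $W_k$. Then $\Phi|_\M=\varphi$, so $\Phi$ linearizes $\M$.

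\smallskip
\emph{Step 5: sharpness.} Let $z_k=(x_k,w_k)$, $1\le k\le p$, and consider
\begin{equation}\label{ex}
x_{k+1}-2x_k+x_{k-1}=0\quad(1<k<p),\qquad w_1+\dots+w_p=(x_2-x_1)^p .
\end{equation}
The lattice is $x_k=a+kb$. For $i<p$ the $i$-th difference of $x_k^i$ is $i!\,b^i$. Hence the Taylor polynomial of degree $p-1$ of $b^p$ at any $b_0$ can be written as $\sum_kg_k(x_k)$, with polynomials $g_k$ smooth in $b_0$. In the variables $x_k$ and $w_k-g_k(x_k)$ the relation is affine up to the term $(b-b_0)^p$. The dilation of these variables, centred at the point considered, provides a solution of \eqref{Tr} with $r=p-1$.

Suppose now that $\sum_k(\xi_k\pa_{x_k}+\phi_k\pa_{w_k})$ is an Euler symmetry at the origin. On \eqref{ex} we have $\sum\phi_k=pb^{p-1}(\xi_2-\xi_1)$. Put $w_1=b^p$ and $w_2=\dots=w_p=0$. The terms of degree $p$ in $(a,b)$ give
\[
b^p+\sum_k\gamma_k(a+kb)^p=pb^p
\]
with constants $\gamma_k$. The monomials containing $a$ yield $\sum_k\gamma_kk^i=0$ for $0\le i<p$. This Vandermonde system forces all $\gamma_k$ to vanish, which is impossible for $p\ge2$. By Theorem \ref{one}, \eqref{ex} is not linearizable at the origin.
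\end{proof}

We turn to infinite lattices. Let $\Lambda_1\subset\Lambda_2\subset\cdots$ be finite sets which exhaust the sites. Let the scheme be given by relations $\M_i$ on $\Lambda_i$ such that each projection $\M_{i+1}\to\M_i$ is a submersion. Every explicit initial value problem can be presented in this way. One takes patches $\Lambda_i$ which contain, with each site, all those used to compute it, so that $\M_i$ is a graph over the initial data lying in $\Lambda_i$.

\begin{theorem}\label{patch}
Such a scheme is linearizable at $z^0$ if and only if each $\M_i$ passes the test of order $|\Lambda_i|$ at $z^0$.
\end{theorem}

\begin{proof}
Necessity is clear. By Theorem \ref{test} we may assume that each $\M_i$ is linearizable, and by Theorem \ref{one} we have to choose their Euler symmetries compatibly.

Let $V_i=T_{z^0}\M_i$. Fix $i$ and, for $j\ge i$, let $\pi:V_j\to V_i$ be the projection. Let $\mathcal S_j$ be the space of germs at $0$ of maps $Y:V_i\to V_i$ for which the system
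\begin{equation}\label{ext}
\pi\circ X=Y\circ\pi,\qquad \pa_vX_k=0\quad(k\in\Lambda_j,\ v\in V_j,\ v_k=0)
\end{equation}
has a local solution $X:V_j\to V_j$. In other words, $Y$ is induced by a symmetry of $V_j$.

By the theorem of Ehrenpreis, Malgrange and Palamodov \cite[\S7.6]{hor}, an inhomogeneous linear system with constant coefficients has a smooth solution on a convex open set if and only if its smooth right hand side satisfies the compatibility conditions, which again have constant coefficients. Hence $\mathcal S_j$ is the solution space of a system with constant coefficients on $V_i$. It is therefore determined by the submodule of $\R[\pa]^{\dim V_i}$ which annihilates it. These submodules increase with $j$, so by the Hilbert basis theorem $\mathcal S_j$ is constant for large $j$.

Let $\mathcal D_{ij}$ be the nonempty set of restrictions to $\Lambda_i$ of the Euler symmetries of $\M_j$. Let $l\ge j$. A linearization of $\M_l$ also linearizes its projections $\M_j$ and $\M_i$. In these variables, an Euler symmetry of $V_i$ belongs to $\mathcal D_{ij}$ exactly when its restriction to $V_i$ belongs to $\mathcal S_j$. Indeed, given a solution $X$ of \eqref{ext}, we may replace its affine part by the identity and extend the components at the new sites to fields on $W_k$ of the form \eqref{euler}. The same description holds with $l$ in place of $j$. Thus $\mathcal D_{ij}=\mathcal D_{il}$ for $j$ large, and we call this set $\mathcal D_i$.

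Every element of $\mathcal D_i$ is the restriction of an element of $\mathcal D_{i+1}$: extend it to a sufficiently large patch and restrict to $\Lambda_{i+1}$. Proceeding by induction on $i$ we obtain an Euler symmetry of the whole scheme.
\end{proof}

\begin{rem}
Theorem \ref{patch} involves infinitely many patches, and we do not claim that finitely many always suffice. Two types suffice for a scheme $z_{m+1,n+1}=F(z_{m,n},z_{m+1,n},z_{m,n+1})$ on $\mathbb Z^2$ in which the three Jacobians of $F$ are invertible. A symmetry of a linearized square then satisfies
\[
X_{1,1}(Ay_{0,0}+By_{1,0}+Cy_{0,1})=AX_{0,0}(y_{0,0})+BX_{1,0}(y_{1,0})+CX_{0,1}(y_{0,1})
\]
with $A,B,C$ invertible, and a mixed derivative shows that it is affine. So the Euler symmetry of a square is unique, and it is enough to test the horizontal and vertical patches of six points formed by two adjacent squares.
\end{rem}

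\subsection{Application}

The potential Burgers equation
\begin{equation}\label{pb}
w_t=w_{xx}-\tfrac12w_x^2
\end{equation}
is mapped to the heat equation by $u=e^{-w/2}$, so all that follows holds for both equations. A scheme for \eqref{pb} is \emph{symmetry preserving} if its relations are invariant under the algebra $\g$ spanned by
\begin{gather*}
\hat X_1=\pa_t,\qquad \hat X_2=\pa_x,\qquad \hat X_3=t\pa_x+x\pa_w,\qquad \hat X_4=2t\pa_t+x\pa_x,\\
\hat X_5=\pa_w,\qquad \hat X_6=t^2\pa_t+tx\pa_x+\big(\tfrac12x^2+t\big)\pa_w ,
\end{gather*}
acting in the same way at all sites. Examples are given in \cite{bdk,dk,vw}. Prescribing the time step, as in \cite{ls4}, breaks $\hat X_4$ and $\hat X_6$. We therefore also consider \emph{Galilei invariant} schemes, by which we mean those invariant under the subalgebra $\n$ spanned by $\hat X_2,\hat X_3,\hat X_5$.

We use only one consequence of the requirement that a scheme approximate \eqref{pb}. We call a relation \emph{consistent} at $z^0$ if $t\pa_w$ is not tangent to it there, that is, if
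\begin{equation}\label{cons}
\sum_kt_k\frac{\pa E}{\pa w_k}\ne0\qquad\text{at }z^0 .
\end{equation}
The left hand side is the discrete counterpart of the coefficient of $w_t$. If it vanishes identically for all the relations of a scheme, then $w+ct$ is a solution whenever $w$ is, on the same lattice. Such a scheme cannot distinguish \eqref{pb} from the same equation with a constant source $c$.

\begin{theorem}\label{burg}
Let a relation $\M$ in the variables $(x,t,w)$ be linearized by $\Phi$ at the point $z^0$, with $z^0_k=(x_k,t_k,w_k)$.

{\rm(a)} If $\M$ is invariant under $\g$, then near $z^0$ it is invariant under $f(t)\hat X$ for every $\hat X\in\g$ and every function $f$. In particular it is invariant under $t\pa_w$.

{\rm(b)} If $\M$ is invariant under $\n$, there are vectors $\Xi_k\in\R^3$, each determined by $\Phi_k$ alone, such that
\begin{equation}\label{three}
(\Xi_k),\qquad(t_k\Xi_k),\qquad(t_k^2\,\Xi_k+t_k\pa_w)
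\end{equation}
are tangent to $\M$ at $z^0$.
\end{theorem}

\begin{proof}
We work in the variables $y$, in which $\M$ is the subspace $V$. A \emph{level} is the set $T$ of all sites at which $t_k$ takes a given value $t_T$. The following elements of $\g$ vanish at $z_k^0$:
\begin{align*}
B_k&=(t-t_k)\pa_x+(x-x_k)\pa_w,\qquad R_k=2(t-t_k)\pa_t+(x-x_k)\pa_x,\\
C_k&=(t-t_k)^2\pa_t+(t-t_k)(x-x_k)\pa_x+\big(\tfrac12(x-x_k)^2+t-t_k\big)\pa_w .
\end{align*}
Here the index labels an element of $\g$, not a component. We have
\[
[B_j,B_k]=(t_k-t_j)\hat X_5,\qquad B_j-B_k=(t_k-t_j)\hat X_2+(x_k-x_j)\hat X_5 .
\]
So, if $t_j\ne t_k$, the fields $B_j$ and $B_k$ generate $\n$, while $R_j,R_k,C_k$ span $\g$ modulo $\n$. Thus Theorem \ref{struct} applies to every level $T$, with $\g$ in case (a) and with $\n$ in case (b).

\smallskip
(a) The commutation relations
\begin{gather*}
[\hat X_4,\hat X_1]=-2\hat X_1,\qquad[\hat X_4,\hat X_2]=-\hat X_2,\qquad[\hat X_4,\hat X_3]=\hat X_3,\\
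[\hat X_4,\hat X_6]=2\hat X_6,\qquad[\hat X_2,\hat X_3]=\hat X_5,\qquad[\hat X_1,\hat X_6]=\hat X_4+\hat X_5
\end{gather*}
show that $[\g,\g]=\g$ and that $\hat X_4$ generates $\g$ as an ideal. The latter is then true also of its translate $R_k$.

Let $\sigma$ be a composition factor of $Q_T$, and let $k$ and $\rho$ be as in Theorem \ref{struct}. By Remark \ref{intr}, $R_k'$ is diagonalizable on $W_k$, with eigenvalues $1,2,0$. Hence $\sigma(R_k')$ is diagonalizable with nonnegative eigenvalues. Its trace vanishes, because $\rho$ is a representation and $[\g,\g]=\g$. So $\rho(R_k)=0$. The kernel of $\rho$ is an ideal, and therefore $\rho=0$.

Let $0=Q^0\subset\dots\subset Q^l=Q_T$ be a composition series. We have just shown that $X'Q^i\subset Q^{i-1}$ for all $X\in\g$. If the classes of all the vectors $X(0)$, $X\in\g$, lie in $Q^i$, then by \eqref{br0} and $[\g,\g]=\g$ they lie in $Q^{i-1}$. Hence they vanish, which means that $X(0)_T\in V$. It follows that $\sum_Tf(t_T)X(0)_T\in V$, that is, $f(t)\hat X$ is tangent to $\M$ at $z^0$. The same argument applies at all nearby points of $\M$, since $\M$ is linearizable there too.

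\smallskip
(b) Fix a level $T$ and $X\in\n$. We claim that
\begin{equation}\label{claim}
b:=\Big(X'\big(X_3(0)-t_TX_2(0)\big)\Big)_T\in V .
\end{equation}
By \eqref{inA}, $b\in V_T$. If $e_k\in W_k$ denotes the vector $\pa_w$, then $b=\sum_{k\in T}x_kX'e_k$.

By Remark \ref{intr}, $B_k'$ acts on $W_k$ by $\pa_t\mapsto\pa_x\mapsto\pa_w\mapsto0$. So every nonzero submodule of $W_k$ contains $e_k$, and the module $F_k=\A e_k$ is simple.

Suppose that $F_k$, with $k\in T$, is isomorphic to a composition factor of $Q_T$. By Theorem \ref{struct} it carries a representation $\rho$ of $\n$, and it occurs in some $W_j$ with $t_j\ne t_k$. Both $\rho(B_j)$ and $\rho(B_k)$ are then nilpotent. By Lie's theorem $\rho$ is triangular over $\mathbb C$. Its diagonal entries are characters of $\n$ which vanish on the generators $B_j,B_k$, and so they vanish identically. Thus the real operators $\rho(Y)$, $Y\in\n$, have a common nonzero null vector in $F_k$. This vector lies in the kernel of $B_k'$, so it is a multiple of $e_k$. Hence $X'e_k=0$.

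Consequently $b$ lies in the sum of those $F_k$ which do not occur in $Q_T$. The module $\A b\subset V_T$ then has no composition factor in common with $Q_T\cong V_T/(V\cap W_T)$, so its image in $Q_T$ is zero. This proves \eqref{claim}.

Let $V^0=\bigoplus_T(V\cap W_T)$, where $T$ runs over the levels, and let $t$ act on $W$ by $(tv)_k=t_kv_k$. Then $V^0\subset V$ and $tV^0\subset V^0$. Summing \eqref{claim} over the levels we obtain
\[
X'X_3(0)\equiv t\,X'X_2(0)\pmod{V^0}\qquad\text{for all }X\in\n .
\]
Put $\Xi=X_2'X_2(0)$. Using this congruence, and \eqref{br0} for $[\hat X_2,\hat X_3]=\hat X_5$, we find in turn
\begin{align*}
X_2'X_3(0)&\equiv t\,\Xi,\\
X_3'X_2(0)&=X_2'X_3(0)+X_5(0)\equiv t\,\Xi+X_5(0),\\
X_3'X_3(0)&\equiv t\,X_3'X_2(0)\equiv t^2\,\Xi+tX_5(0).
\end{align*}
By \eqref{inA}, $\Xi$ and the left hand sides belong to $V$. This gives \eqref{three}.
\end{proof}

\begin{cor}\label{nogo}
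A scheme for \eqref{pb} is not linearizable at the solution $z^0$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] It is symmetry preserving, and one of its relations is consistent at $z^0$.
\item[\rm(ii)] It is Galilei invariant, and one of its relations is consistent at $z^0$ and involves only two values of $t$ there.
\item[\rm(iii)] It is Galilei invariant, $z^0_{m,n}=(mh,n\tau,0)$, and it contains, for all $(m,n)\in\mathbb Z^2$, the shifts of one scalar equation $E=0$ with the following properties: $E$ is unchanged by translations of $x$ and $t$, it vanishes on every lattice when $w$ is constant, and it satisfies \eqref{cons}.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that the scheme is linearizable at $z^0$. In case (i), Theorem \ref{burg}(a) contradicts \eqref{cons}. In case (ii), $t_k^2$ is an affine function of $t_k$ on the stencil. So $t\pa_w$ is a linear combination of the vectors \eqref{three}, again contradicting \eqref{cons}.

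In case (iii) the derivatives of $E$ with respect to the variables $x$ and $t$ vanish at $z^0$. The derivatives $a_{ij}=\pa E/\pa w_{m+i,n+j}$ do not depend on $(m,n)$, and their sum is zero. Define commuting difference operators by
\[
(L_q\alpha)_{m,n}=\sum_{i,j}a_{ij}(j\tau)^q\alpha_{m+i,n+j},\qquad q=0,1,2 .
\]
By \eqref{cons}, the constant $\kappa=L_11=L_0t$ is not zero. Let $\alpha_k$ be the $w$ component of $\Xi_k$, which is the same for all the relations containing $k$. Then \eqref{three} gives
\[
L_0\alpha=L_0(t\alpha)=L_0(t^2\alpha+t)=0 .
\]
Expanding these equations we get $L_1\alpha=0$ and $L_2\alpha=-\kappa$. Hence $0=L_2L_1\alpha=L_1L_2\alpha=-\kappa^2$, a contradiction.
\end{proof}

The following remarks relate Corollary \ref{nogo} to \cite{ls4} and delimit its scope.

\begin{rem}
Let a hat denote the shift $n\to n+1$ and the subscripts $\pm$ the shifts $m\to m\pm1$. The scheme studied in \cite{ls4} consists of $t_\pm=t$, $\hat t-t=\tau$ and
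\begin{align*}
\frac{\hat x-x}{\tau}&=\frac{1}{h^++h^-}\Big[\frac{h^-}{h^+}(w_+-w)+\frac{h^+}{h^-}(w-w_-)\Big],\\
e^{\hat w-w-(\hat x-x)^2/2\tau}&=1+\mu\Big[\frac{w_+-w}{h^+}-\frac{w-w_-}{h^-}\Big],
\end{align*}
where $h^+=x_+-x$, $h^-=x-x_-$ and $\mu$ is a function of $\tau,h^+,h^-$. For any such $\mu$ it is Galilei invariant. For the last equation, the sum in \eqref{cons} is $\tau$ times the exponential. By case (ii) the scheme is not linearizable at any solution. This requires neither computer algebra nor the diagonal form of the symmetry generator assumed in \cite{ls4}.
\end{rem}

\begin{rem}
Case (ii) does not extend to three levels without further hypotheses, such as those of case (iii). Prescribe three distinct positive times and put $\xi=x/t$, $v=w-x^2/2t$. Then $\hat X_2=t^{-1}\pa_\xi-\xi\pa_v$, $\hat X_3=\pa_\xi$ and $\hat X_5=\pa_v$. Take one site on each level and require that $\xi$ and $v$ be affine functions of $1/t$. This relation is linear in $(\xi,v)$, is Galilei invariant and satisfies \eqref{cons}.
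\end{rem}

\begin{rem}
As in \cite{ls4}, linearity refers to the whole system, the lattice equations included. A symmetry preserving scheme can still be linear in $u=e^{-w/2}$ on each of its lattices. Put $h=x_+-x$, $\tau=\hat t-t$ and $c=(\hat x-x)/\tau$, and let $\lambda>0$ be a constant. Consider the lattice $t_+=t$, $h_+=h$, $\hat c=c$, $\tau=\lambda h\hat h$, and on it the equation
\[
(\hat h/h)^{1/2}e^{c^2\tau/4}\,\hat u=(1-2\lambda)u+\lambda e^{h(c+c_+)/4}u_++\lambda e^{-h(c+c_-)/4}u_- .
\]
We have $\hat X_3c=1$, $\hat X_6c=x-ct$, $\hat X_6h=th$ and $\hat X_6\tau=(t+\hat t)\tau$. It follows that the lattice equations and the quantities
\[
\hat w-w-\tfrac12c^2\tau-\log(\hat h/h),\qquad w_+-w-\tfrac12h(c+c_+)
\]
are invariant under $\g$. After division by $u$ the equation involves only these quantities and their shifts, so the scheme is symmetry preserving. For $c=0$ it is the usual explicit scheme for the heat equation. By case (i), no point transformation makes the equation and its lattice linear simultaneously.
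\end{rem}

\end{document}
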